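\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\A{\mathcal A}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}
\title{Complex Shift of the Vaidya Metric and\\ Exact Consistency of the Dirac-Kerr System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Kerr-Schild geometry carries massless Dirac fields which are aligned with the Kerr congruence and are given by free functions of two twistor variables $Y,\tau$. In the Dirac-Kerr model they have singular beams, and their back reaction has been controlled only when their stress tensor vanishes.

We solve the coupled Einstein-Maxwell-Dirac equations for such fields, with the Kerr-Newman electromagnetic field. The metrics that occur are exactly those obtained from Kerr-Newman by replacing the mass with a twistor function $M(Y,\tau)$. For a single Dirac field we list all analytic solutions, and all their metrics are stationary.

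With several fields and a unit magnetic charge, the beams can be removed. Every mass function $M(\tau)$ of the complex retarded time gives an explicit rotating, radiating solution, whose metric and spinors are smooth away from the Kerr ring. For slow mass loss it obeys the dominant energy condition in the region $r\ge\sqrt2\,|a|$.
\end{abstract}

\section{Introduction}

The Kerr-Newman solution belongs to the Kerr-Schild (KS) class \cite{DKS},
\be g_{ab}=\eta_{ab}-2Hk_ak_b ,\label{KS}\ee
where $\eta$ is flat and $k$ is tangent to the twisting Kerr congruence. It serves both as a rotating black hole and as a model of a spinning particle. Burinskii \cite{B08} argued that the spinors consistent with this geometry are the {\it massless} Dirac fields aligned with $k$, and he expressed them by two arbitrary analytic functions. These are solutions on a fixed background, and they are singular along some rays of the congruence (``beams''). They were shown to solve the Einstein equations only in the ghost case, where the stress tensor is zero \cite{B99}. Ghost spinors go back to \cite{CM,DR}.

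A related problem is to find the source of a radiating Kerr metric. The usual Kerr-Vaidya metric is obtained by letting the mass depend on the real retarded time \cite{MT,CK}; a charged version is studied in \cite{Ib}. Its stress tensor is read off from the metric and is not derived from a matter field. In the uncharged case it violates the null energy condition whenever the hole rotates and the mass changes \cite{DT}.

We show that the two problems have a common solution. We keep the Kerr congruence and the Kerr-Newman potential, leave $H$ arbitrary, and admit any finite number of aligned Dirac fields with any masses and charges. There are four results.

1) The spinors must be massless. The metrics that solve the full system are {\it exactly} those with
\be H=\re\frac{M(Y,\tau)}{r-ia\cos\theta}-\frac{Q^2+P^2}{2(r^2+a^2\cos^2\theta)},\label{H}\ee
where $M$ is an arbitrary twistor function and $Q,P$ are the electric and magnetic charges (Theorems \ref{T1} and \ref{T2}).

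2) For one Dirac field, which is the setting of \cite{B08}, the only analytic solutions are the ghost and a stationary pair of antipodal beams (Theorem \ref{T3}).

3) Solutions without beams require a magnetic charge and have $M=M(\tau)$. With the minimal magnetic charge every such $M$ occurs, and we give the spinors explicitly (Theorem \ref{T4}).

4) These solutions include transitions between two Kerr-Newman metrics which obey the dominant energy condition for $r\ge\sqrt2|a|$ (Proposition \ref{P}).

The closest earlier work on the coupled equations is that of Trim and Wainwright \cite{TW} and Lun \cite{Lun} on twisting neutrino-gravitational fields. The radial integration in Section 4 is of the kind used in \cite{TW}. We claim no novelty for that method, or for the existence of singular stationary solutions as such. To our knowledge, the realization of all the metrics (\ref{H}), the complete list for one field, and the smooth radiating solutions are new.

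\section{The Kerr congruence and twistor functions}

We use $G=c=\hbar=1$, Gaussian units, and the Newman-Penrose (NP) conventions \cite{NP} with signature $(+,-,-,-)$. Fix $a\neq0$. In outgoing coordinates $(u,r,\theta,\phi)$ put
\[ y=a\cos\theta,\quad R=r-iy,\quad \Sigma=R\bar R,\quad \omega=k_adx^a=du-a\sin^2\theta\,d\phi .\]
The metric (\ref{KS}) is
\be g=(1-2H)\,\omega^2+2\omega\,(dr+a\sin^2\theta\,d\phi)-\Sigma\,(d\theta^2+\sin^2\theta\,d\phi^2),\label{g}\ee
with $H$ a smooth real function of all four coordinates. We stay away from the Kerr ring $R=0$. A null tetrad $k,n,m,\bar m$ is given by
\be D=\partial_r,\qquad \Delta=\partial_u+(H-\tfrac12)\partial_r,\qquad
\delta=\frac{L-ia\sin\theta\,\partial_r}{\sqrt2\,\bar R},\label{tet}\ee
where
\[ L=\partial_\theta+\frac{i}{\sin\theta}\partial_\phi+ia\sin\theta\,\partial_u .\]
Note that $\delta R=0$ and $\delta\bar R=-\sqrt2\,ia\sin\theta/\bar R$.

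The coordinates $(u,\theta,\phi)$ label the rays. A smooth function on the space of rays that is annihilated by $L$ will be called a {\it twistor function} (it is a CR function). The basic examples are
\[ Y=e^{i\phi}\tan\frac\theta2,\qquad \tau=u+iy=t-R,\qquad t=u+r .\]
Here $\tau$ is Newman's complex retarded time \cite{New}, and $R$ is the $\tilde r$ of \cite{B08} with the sign of $a$ reversed. Real-analytic twistor functions are holomorphic functions of $(Y,\tau)$. For any twistor function we write $F_\tau=F_u$. With $p=1+|Y|^2$, the space of rays is the hypersurface
\be \zeta:=\im\tau-a\,\frac{1-|Y|^2}{p}=0 \label{zeta}\ee
in the space of $(Y,\tau)$. Local statements refer to the product of a connected open set of rays, off the axis, with an interval of $r$.

\begin{lemma}\label{L1}
Let $d$ be an integer and let $F$ be a twistor function defined for all $u$ and $0<\theta<\pi$. Suppose that $F$ is locally bounded near $\theta=0$, and that $Y^{1-d}F$ is locally bounded near $\theta=\pi$. Then $F=\sum_{l=0}^{d-1}Y^lF_l(\tau)$, with $F_l$ holomorphic in the strip $|\im\tau|<|a|$. In particular $F=0$ if $d\le0$.
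\end{lemma}

\begin{proof}
The $l$-th Fourier component in $\phi$ has the form $Y^lF_l(u,\theta)$, and $LF_l=0$ is the Cauchy-Riemann equation in $\tau$. If $l<0$, then $F_l\to0$ locally uniformly as $\theta\to0$, which is one edge of the strip. Hence $F_l=0$ by Schwarz reflection. If $l>d-1$, the same argument applies at $\theta=\pi$.
\end{proof}

\section{Curvature of the complex source}

Put $b=iy/\Sigma=\frac12(R^{-1}-\bar R^{-1})$ and $\beta=-\bar\alpha=\cot\theta/(2\sqrt2\bar R)$. The commutators of (\ref{tet}) are
\begin{gather*}
[\Delta,D]=-H_rD,\qquad [\delta,D]=\delta/\bar R,\qquad
[\delta,\Delta]=(\delta H)D+(H-\tfrac12)\,\delta/\bar R,\\
[\bar\delta,\delta]=2\alpha\delta+2\beta\bar\delta+2b(\partial_u-\partial_r).
\end{gather*}
So the non-zero spin coefficients are $\alpha$, $\beta$ and
\[ \rho=-\frac1R,\qquad \mu=\frac HR-\frac1{2\bar R},\qquad \gamma=-\tfrac12H_r+bH,\qquad \nu=-\bar\delta H .\]
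The last commutator also gives
\be (\delta+2\beta)\bar\delta X=-2b\,(X_u-X_r)\qquad\text{if }\delta X=0 .\label{id}\ee

The NP Ricci identities yield $\Phi_{00}=\Phi_{01}=\Phi_{02}=0$ and
\begin{gather*}
\Psi_2+2\Lambda=D\mu-\bar\rho\mu,\quad \Psi_2-\Lambda+\Phi_{11}=D\gamma,\quad
-\Psi_2+\Lambda+\Phi_{11}=H/R^2+2b\gamma,\\
\Phi_{12}=\delta\gamma,\qquad \Phi_{22}=(\delta+2\beta)\nu-\Delta\mu-\mu^2-(\gamma+\bar\gamma)\mu .
\end{gather*}
In the third equation the terms without $H$ cancel because $\eta$ is flat. Therefore
\be\begin{aligned}
12\,\Sigma\Lambda&=(\Sigma H)_{rr},\\
4\Phi_{11}&=-H_{rr}+2H\,(R^{-2}+\bar R^{-2}-\Sigma^{-1}),\\
\Phi_{12}&=\delta\,(-\tfrac12H_r+bH),\\
\Phi_{22}&=-(\delta+2\beta)\bar\delta H-H_u/R+bH_r-2b^2H .
\end{aligned}\label{Ric}\ee
These expressions are linear in $H$, as is usual for KS metrics \cite{GG}.

{\bf The electromagnetic field.} Let $q=Q+iP$ be a constant, and take the Kerr-Newman potential
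\be \A=\re(q/R)\,\omega+P\cos\theta\,d\phi .\label{A}\ee
Its Maxwell scalars do not depend on $H$:
\[ \varphi_0=0,\qquad \varphi_1=-\frac q{2R^2},\qquad \varphi_2=\tfrac12\bar\delta\frac qR=-\frac{iaq\sin\theta}{\sqrt2\,R^3}.\]
They satisfy $(D-2\rho)\varphi_1=\delta\varphi_1=0$ and $(D-\rho)\varphi_2=\bar\delta\varphi_1$. By (\ref{id}), both $(\delta+2\beta)\varphi_2$ and $(\Delta+2\mu)\varphi_1$ equal $-bq/R^2$. Thus the field is source-free for every $H$. The function $H_0=-|q|^2/(2\Sigma)$ gives $\Lambda=0$ and $\Phi_{ij}=2\varphi_i\bar\varphi_j$; this is the Kerr-Newman solution with zero mass. By linearity, the spinors have to account for $h=H-H_0$.

{\bf The mass term.} The equation $\Lambda=0$ means that $h=(m_1r-m_2)/\Sigma$ with real $m_1,m_2$ independent of $r$. Then (\ref{Ric}) gives $\Phi_{11}[h]=m_2/\Sigma^2$. Now take $h=\re(M/R)$ with a complex $M(u,\theta,\phi)$, so that $m_1=\re M$ and $m_2=y\im M$. Then $\gamma[h]=M/(2R^2)-i\im M/(2\Sigma)$, and
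\be \Phi_{11}[h]=\frac{y\im M}{\Sigma^2},\qquad
\Phi_{12}[h]=\frac{\delta M}{2R^2}-\frac i2\,\delta\frac{\im M}{\Sigma}.\label{F12}\ee
If $LM=0$, we can use (\ref{id}) with $X=M/R$. The real operator in the last line of (\ref{Ric}) sends $M/R$ to $(bM-M_u)/\Sigma$. Hence
\be \Phi_{22}[h]=-\frac{\re M_u}{\Sigma}-\frac{y\im M}{\Sigma^2}.\label{F22}\ee

For $M=M(\tau)$, the function $h$ is Vaidya's $M(t-r)/r$ after the complex shift $r\to R$. It differs from the Kerr-Vaidya function because the argument of $M$ is shifted too.

\section{Consistency with back reaction}

A Dirac field of charge $e$ is a pair of commuting spinors $(\xi_A,\chi_{A'})$, with covariant derivative $\hat\nabla=\nabla+ie\A$. Its current is $e(\xi_A\bar\xi_{A'}+\bar\chi_A\chi_{A'})$. Its stress tensor $T_{ab}$ is the symmetric part of
\[ \re\big(i\bar\xi_{A'}\hat\nabla_b\xi_A+i\bar\chi_A\hat\nabla_b\chi_{A'}\big).\]
The field is {\it aligned} if $\xi_A=\xi\,o_A$ and $\bar\chi_A=\bar\chi\,o_A$, where $k_a=o_A\bar o_{A'}$.

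We have $\nabla_bo_A=\Gamma_bo_A+\rho\,m_b\iota_A$, where $\Gamma$ takes the values $0,\gamma,\beta,\alpha$ on $k,n,m,\bar m$. So $\xi$ contributes to $T_{ab}$ the symmetric part of
\be k_a\Pi_b+|\xi|^2\re(i\rho\,\bar m_am_b),\qquad
\Pi_b=-\im\big[\bar\xi(\partial_b+\Gamma_b+ie\A_b)\xi\big].\label{T}\ee
The contribution of $\chi$ is obtained by replacing $\xi$ with $\bar\chi$ and $e$ with $-e$, and reversing the overall sign. In particular $T(k,k)=T(k,m)=T(m,m)=0$.

For an aligned field of mass $\mathsf m$, the NP form of the Dirac equation \cite{Ch} reduces to
\be (D-\rho+ie\A(k))\,\xi=0,\qquad (\delta+\beta+ie\A(m))\,\xi=c_0\,\mathsf m\,\chi,\label{Dir}\ee
and the same pair with $\xi\leftrightarrow\bar\chi$, $e\to-e$. Here $c_0$ stands for a non-zero numerical factor. The next lemma proves, for aligned fields, the exclusion of mass suggested in \cite{B08}.

\begin{lemma}\label{L2}
Let the metric (\ref{g}), any Maxwell field, and finitely many aligned Dirac fields solve the Einstein and Dirac equations. Then every non-zero Dirac field is massless.
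\end{lemma}

\begin{proof}
Since $\Phi_{00}=0=T(k,k)$, the Einstein equations force $\varphi_0=0$. In the gauge $\A(k)=0$ this says that $\bar R\A(m)$ is independent of $r$. The radial equations in (\ref{Dir}) give
\be \xi=f_+/R,\qquad \bar\chi=f_-/R ,\label{f}\ee
with $f_\pm$ independent of $r$. After multiplication by $\Sigma$, the left sides of the angular equations are independent of $r$. The right sides are $c_0\mathsf mR\bar f_\mp$. Hence $\mathsf mf_\pm=0$.
\end{proof}

For the potential (\ref{A}), the angular equations become
\[ \big(L+\tfrac12(1-d_\pm)\cot\theta\big)f_\pm=0,\qquad d_\pm=\pm2eP .\]
Their general solution is
\be f_\pm=\big(p\,e^{i\phi}\big)^{(1-d_\pm)/2}F_\pm,\qquad LF_\pm=0 .\label{F}\ee
For $eP=0$ these are the fields of \cite{B99,B08}. For a finite family of fields, labelled by $j$, define three functions on the space of rays:
\begin{gather*}
N=\sum_j\big(|f_{j+}|^2-|f_{j-}|^2\big),\qquad
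J=\sum_je_j\big(|f_{j+}|^2+|f_{j-}|^2\big),\\
E=-\sum_j\im\big(\bar f_{j+}\partial_uf_{j+}-\bar f_{j-}\partial_uf_{j-}\big).
\end{gather*}
They are the fluxes of chirality, charge and energy per unit solid angle.

\begin{theorem}\label{T1}
The metric (\ref{g}), the potential (\ref{A}) and a finite family of non-zero aligned Dirac fields solve the Einstein-Maxwell-Dirac equations if and only if the following hold. The fields are massless and have the form (\ref{f}), (\ref{F}). The function $H$ has the form (\ref{H}) with a twistor function $M$. Finally,
\be J=0,\qquad \im M=2\pi N,\qquad \re M_u=-4\pi E .\label{con}\ee
\end{theorem}

\begin{proof}
The Dirac equations are solved above. The total current is $Jk/\Sigma$, and the Maxwell field is source-free. So the Maxwell equations are equivalent to $J=0$.

We evaluate (\ref{T}), using (\ref{Dir}), $\bar\alpha=-\beta$ and $\im\gamma=yH/\Sigma$:
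\begin{gather*}
\Pi(k)=\frac{y|\xi|^2}{\Sigma},\qquad \Pi(m)=-\frac i2\,\delta|\xi|^2,\\
\Pi(n)=-\frac{\im(\bar f_+\partial_uf_+)+e\re(q/R)|f_+|^2}{\Sigma}-\frac{y|\xi|^2}{2\Sigma}.
\end{gather*}
The function $H$ has cancelled from $\Pi(n)$. Summing over the fields, with $J=0$, we get
\[ T(k,n)=T(m,\bar m)=\frac{yN}{2\Sigma^2},\quad T(n,m)=-\frac i4\,\delta\frac N\Sigma,\quad
T(n,n)=\frac E\Sigma-\frac{yN}{2\Sigma^2}.\]
This tensor is trace-free. The remaining Einstein equations are $\Lambda=0$ and
\[ \Phi_{11}[h]=2\pi\big(T(k,n)+T(m,\bar m)\big),\quad \Phi_{12}[h]=4\pi T(n,m),\quad \Phi_{22}[h]=4\pi T(n,n).\]
The equations for $\Lambda$ and $\Phi_{11}$ say that $h=(m_1r-2\pi yN)/\Sigma$. This is $\re(M/R)$ with $M=m_1+2\pi iN$. By (\ref{F12}), the equation for $\Phi_{12}$ is then $\delta M=0$. By (\ref{F22}), the equation for $\Phi_{22}$ is $\re M_u=-4\pi E$.
\end{proof}

The Kerr-Vaidya metric with variable mass is not of this form, since a real twistor function of $u$ alone is constant.

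{\bf A way to solve the conditions.} Treat $Y$ and $\tau$ as independent variables, and extend $N$ off the hypersurface (\ref{zeta}) by the formula $N=\sum\pm p^{1-d_\pm}|F_\pm|^2$. Since $\partial|F|^2/\partial\im\tau=-2\im(\bar FF_\tau)$, we have $2E=\partial N/\partial\im\tau$. Also $\partial\im M/\partial\im\tau=\re M_\tau$. Therefore the last two conditions in (\ref{con}) hold whenever
\be 2\pi N=\im M-2\zeta\re M_\tau+O(\zeta^2).\label{jet}\ee
For twistor functions that are only smooth, $\partial/\partial\im\tau$ is defined by the Leibniz rule from $F\mapsto iF_u$ and $\bar F\mapsto-i\bar F_u$. The identities below are algebraic, so they apply without change.

We build $N$ from pairs $(U,V)$ of twistor functions, using
\be F_\pm=\frac{U\pm iV}{\sqrt{8\pi}},\qquad 2\pi\big(|F_+|^2-|F_-|^2\big)=\im(U\bar V).\label{pair}\ee

\section{Solutions with singular beams}

In this section the spinors are allowed to have beams, as in \cite{B08}, and $q$ is arbitrary.

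\begin{theorem}\label{T2}
For every twistor function $M$, the metric (\ref{g}), (\ref{H}) and the potential (\ref{A}) solve the Einstein-Maxwell-Dirac equations with at most eight neutral aligned Dirac fields.
\end{theorem}

\begin{proof}
Put $s=(a+\im\tau)/(2a)$, so that $ps-1=p\zeta/(2a)$. Define
\[ S=\im\big[\,s(2-ps)\,M-4ia\,s^2(ps-1)\,M_\tau\big].\]
Then
\[ pS=\big(1-(ps-1)^2\big)\im M-2\zeta\,(ps)^2\re M_\tau ,\]
which has the form required in (\ref{jet}). The bracket in $S$ is a polynomial of degree at most 1 in $\bar Y$ and 3 in $\bar\tau$, and its coefficients are twistor functions. So $S$ is a sum of eight terms $\im(U\bar V)$, with $V=Y^l\tau^{l'}$, $l\le1$, $l'\le3$. Assign a neutral field to each term by (\ref{pair}). Then $2\pi N=pS$ and $J=0$.
\end{proof}

One Dirac field is far more restricted. To state the result we need the substitutions
\be Y\mapsto Y'=\frac{\alpha_1Y+\alpha_2}{\bar\alpha_1-\bar\alpha_2Y},\qquad F\mapsto F'=(\bar\alpha_1-\bar\alpha_2Y)F,\qquad |\alpha_1|^2+|\alpha_2|^2=1 .\label{rot}\ee
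They preserve $p|F|^2$, so they act on those neutral solutions of (\ref{con}) which do not depend on $\tau$.

\begin{theorem}\label{T3}
Consider a real-analytic solution of Theorem \ref{T1} with exactly one non-zero Dirac field. This field is neutral, the metric is stationary, and one of the following holds.

(a) $F_+$ is arbitrary, $F_-$ is a constant phase times $F_+$, and $M$ is a real constant. This is the ghost of \cite{B99} on the Kerr-Newman metric.

(b) Up to (\ref{rot}) and a constant $U(1,1)$ transformation of $(F_+,F_-)$,
\[ F_+=\frac{c}{1-Y^2},\qquad F_-=\frac{cY}{1-Y^2},\qquad M=M_0+2\pi ic^2\,\frac{1+Y^2}{1-Y^2},\]
with constants $c>0$ and $M_0\in\mathbb R$. This is a pair of antipodal beams.

Conversely, (a) and (b) are solutions.
\end{theorem}

\begin{proof}
The converse follows by substitution in (\ref{con}). For the direct statement, $J=0$ gives $e=0$. Put $F=\sqrt{2\pi}\,(F_+,F_-)$ and $\langle X,F\rangle=X_+\bar F_+-X_-\bar F_-$. Denote $\partial_\tau$ by a dot. The conditions (\ref{con}) read $p\langle F,F\rangle=\im M$ and $2p\im\langle\dot F,F\rangle=\re\dot M$. Together with the $u$-derivative of the first, the second gives $2p\langle\dot F,F\rangle=i\overline{\dot M}$.

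We use the standard complexification of a real hypersurface and its Segre curves \cite{BER}. Replace $\bar Y,\bar\tau$ by independent variables $Z,\sigma$. Denote the conjugate functions of $(Z,\sigma)$ by a star, and write $X\cdot F^*$ for $\langle X,F\rangle$. On the complex threefold
\be \tau-\sigma+2ia=4ia/p,\qquad p=1+YZ,\label{seg}\ee
we have
\be 2ip\,F\cdot F^*=M-M^*,\qquad 2p\,\dot F\cdot F^*=i\dot M^*,\qquad 2p\,F\cdot\dot F^*=-i\dot M .\label{E}\ee
Fixing $(Z,\sigma)$ in (\ref{seg}) defines a curve in the $(Y,\tau)$ space, with slope $d\tau/dY=-4iaZ/p^2$. The curves through one point have different slopes. This implies:

\smallskip\noindent
$(*)$ If a function of $(Y,\tau)$ equals a function of $(Z,\sigma)$ on (\ref{seg}), then both are constant.
\smallskip

We work near a generic point; the conclusions extend by analyticity.

{\it Step 1: $\dot M=0$.} Suppose not. By (\ref{E}), each of the families
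\[ (\dot F,\ 1/p),\qquad (F,\ \dot M/p),\qquad (F,\ M/p,\ 1/p)\]
is linearly dependent along each curve. Here $F$ and $\dot F$ stand for their two components. The curves through $(Y_0,\tau_0)$ are labelled by $\epsilon=(1+Y_0Z)/(4ia)$. In terms of $v=\tau-\tau_0$ they are given by
\[ \frac1p=\frac{1+\epsilon v}{4ia\epsilon},\qquad Y=Y_0+\frac{4ia\,\epsilon^2\,Y_0\,v}{(1+\epsilon v)(1-4ia\epsilon)}.\]
Replace $1/p$ by $1+\epsilon v$ in the three families, and take their Wronskians in $v$ at $v=0$. These are rational functions of $\epsilon$ which vanish on an open set, so they vanish identically. Since $Y=Y_0+O(\epsilon^2)$, their coefficients of order 0 and 1 in $\epsilon$ give
\begin{gather}
W(\dot F,1)=W(\dot F,\tau)=0,\qquad W(F,\dot M)=W(F,\tau\dot M)=0,\label{W1}\\
W(F,M,1)=0,\qquad W(F,\tau M,1)+W(F,M,\tau)=0,\label{W2}
\end{gather}
where $W$ is the Wronskian in $\tau$ at fixed $Y$. There are two cases.

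{\it Case $W(F_+,F_-)\not\equiv0$.} Fix a generic $Y$. By (\ref{W1}), the components of $F$ span the same space as $\dot M$ and $\tau\dot M$.

If $\dot F_+,\dot F_-$ are independent, then by (\ref{W1}) they span the same space as $1,\tau$. This forces $\dot M$ to be a polynomial of degree exactly one. Then $W(F,M,\tau)=0$, because all its entries have degree at most two. But $W(F,\tau M,1)\ne0$, because $\tau M$ is cubic. This contradicts (\ref{W2}).

So $\dot F_+,\dot F_-$ are dependent, and the span of $F_+,F_-$ contains 1. Then either $\dot M$ is constant in $\tau$, or $\dot M=c_1/(\tau-c_2)$. In the second case $W(F,\tau M,1)=0$, while $W(F,M,\tau)\neq0$ because $M$ is a logarithm. This again contradicts (\ref{W2}).

Hence $\dot M$ depends only on $Y$, and $F=F_0(Y)+\tau F_1(Y)$. Use $Y,Z,\sigma$ as coordinates on (\ref{seg}). The coefficient of $\sigma$ in the second equation of (\ref{E}) gives $F_1(Y)\cdot F_1^*(Z)=0$. So $F_1$ is a scalar function $h_1(Y)$ times a constant vector. The same equation now says that $(1+YZ)h_1(Y)$ is non-zero and independent of $Y$ for an open set of $Z$. This is impossible.

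{\it Case $W(F_+,F_-)\equiv0$.} Then $F=f(Y,\tau)X(Y)$, with a scalar $f$ and a vector $X$, and
\[ 2p\,\dot f\;X(Y)\cdot X^*(Z)=i\dot M^*/f^*\neq0 .\]
Take the logarithmic derivative along $\partial_\tau+\partial_\sigma$, which is tangent to (\ref{seg}). By $(*)$, $\ddot f/\dot f$ is a constant $c_1$. So $\dot f=h_1(Y)e^{c_1\tau}$, and the right side has the form $h_2(Z)e^{c_1\sigma}$. By (\ref{seg}),
\[ \frac{2h_1(Y)\,X(Y)\cdot X^*(Z)}{h_2(Z)}=e^{2iac_1}\psi(YZ),\qquad \psi(x)=\frac{e^{-4iac_1/(1+x)}}{1+x}.\]
As $Z$ varies, the functions $Y\mapsto\psi(YZ)$ stay in a space of dimension at most two. Applying $Z\partial_Z$ twice, we find that $\psi$, $x\partial_x\psi$ and $(x\partial_x)^2\psi$ are linearly dependent. The solutions of such an Euler equation continue holomorphically through $x=-1$, and $\psi$ does not. This completes Step 1.

{\it Step 2.} Now $\dot F\cdot F^*=0$. If $\dot F\not\equiv0$, then the direction of $F^*$ determines that of $\dot F$, and by $(*)$ both directions are constant. So $F$ is a scalar function times a constant null vector, which is case (a).

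If $\dot F\equiv0$, then $p\langle F,F\rangle=\im M$ is an identity in $Y$. If $\langle F,F\rangle\equiv0$ we are again in case (a), so assume that it is not. A Hermitian form in linearly independent holomorphic functions has a well-defined rank and signature. The right side $\im M$ has signature $(1,1)$ or rank at most one.

If $F_+,F_-$ were dependent, the left side would be definite of rank two. If $F_\pm,YF_\pm$ were independent, it would have rank four. Both are excluded, so $F=h_1(Y)(X_0+YX_1)$ with independent constant vectors $X_0,X_1$. A substitution (\ref{rot}) brings $\langle F,F\rangle$ to the form $|h_1|^2(c_1-c_2|Y|^2)$ with $c_1,c_2>0$. Then
\[ p\langle F,F\rangle=|h_1|^2\big(c_1+(c_1-c_2)|Y|^2-c_2|Y|^4\big),\]
which has rank three unless $c_1=c_2$. Thus, up to $U(1,1)$, we have $F=h_1\,(1,Y)$ and
\[ |h_1|^2-|h_1Y^2|^2=\tfrac14|M+i|^2-\tfrac14|M-i|^2 .\]
The pairs $(h_1,h_1Y^2)$ and $\frac12(M+i,M-i)$ therefore differ by an element of $U(1,1)$. The constant $i$ is a combination of the second pair with coefficients of equal modulus, so the same is true of the first pair. After a change of the phase of $Y$, this means that $h_1$ is a constant times $1/(1-Y^2)$. This is case (b).
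\end{proof}

So the waves in $\tau$ carried by a single aligned Dirac field are consistent with the Einstein equations only when the field is a ghost.

\section{Multi-field solutions without beams}

Call a solution {\it beam-free} if the metric and the spinors are smooth for all $u$, all $r>0$ and the whole sphere. We assume the Dirac condition $2e_jP\in\mathbb Z$. Near $\theta=0$ the smooth tetrad contains $e^{i\phi}m$, and the smooth potential is $\A-P\,d\phi$. Near $\theta=\pi$ they are $e^{-i\phi}m$ and $\A+P\,d\phi$. In these two frames the amplitude (\ref{F}) becomes
\be p^{(1-d)/2}F\qquad\text{and}\qquad (1+|Y|^{-2})^{(1-d)/2}\,Y^{1-d}F .\label{reg}\ee
So the monopole can compensate the spin weight. This is the known mechanism of the lowest Landau level \cite{KYG}, which was applied to magnetic black holes in \cite{Mal}.

\begin{theorem}\label{T4}
(a) In a beam-free solution of Theorem \ref{T1}, $M$ depends only on $\tau$. It is holomorphic in the strip $|\im\tau|<|a|$ and smooth up to the boundary. If $P=0$, all the spinors vanish. If all the non-zero fields have the same $|e_j|$, the metric is Kerr-Newman.

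(b) Let $2eP=1$ and let $Q$ be arbitrary. Every function $M(\tau)$ as in (a) occurs in a beam-free solution with at most ten massless Dirac fields, of charges $\pm e$ and $\pm2e$. The solution is smooth everywhere except on the Kerr ring.
\end{theorem}

\begin{proof}
(a) Apply Lemma \ref{L1} to $M$ with $d=1$. Smoothness up to the boundary holds because a smooth axisymmetric function on the sphere is a smooth function of $\cos\theta$. By (\ref{reg}) and Lemma \ref{L1}, $F_{j+}\ne0$ requires $e_jP>0$, and $F_{j-}\neq0$ requires $e_jP<0$. This proves the statement for $P=0$. It also shows that $J$ is a non-zero multiple of $N$ when all the $|e_j|$ agree. In that case $\im M=0$, so $M$ is a real constant.

(b) To a pair $(U,V)$ and an integer $d>0$ we assign two Dirac fields. The first has charge $de$, with $F_+$ given by (\ref{pair}) and $F_-=0$. The second has charge $-de$, with $F_-$ given by (\ref{pair}) and $F_+=0$. Both non-zero amplitudes have $d_\pm=d$. Together they contribute $N_{U,V}=p^{1-d}\im(U\bar V)/2\pi$ to $N$, and $de\,N_{U,V}$ to $J$. Take the following five pairs:
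\be\begin{array}{c|c|c}
d&U&V\\ \hline
1&2M&1\\
2&-M-(\tau-2ia)M_\tau&1\\
2&M_\tau&\tau\\
2&Y\,[-M-(\tau+2ia)M_\tau]&Y\\
2&YM_\tau&Y\tau
\end{array}\label{tab}\ee
All entries are polynomials in $Y$ of degree less than $d$. By (\ref{reg}) the spinors are smooth at both poles.

The first row gives $2\pi N_1=2\im M$. In rows two and three, the values of $\im(U\bar V)$ add up to $-\im M-2(\im\tau-a)\re M_\tau$. In rows four and five they add up to $|Y|^2[-\im M-2(\im\tau+a)\re M_\tau]$. Dividing the sum by $p$, we find that the rows with $d=2$ give
\[ 2\pi N_2=-\im M-2\zeta\re M_\tau .\]
Thus $N=N_1+N_2$ satisfies (\ref{jet}), and $J=e(N_1+2N_2)$ vanishes on $\zeta=0$. Theorem \ref{T1} completes the proof.
\end{proof}

A complex constant $M=M_0+i\ell$ gives a stationary solution with smooth spinors and
\[ H=\big(M_0r-\ell a\cos\theta-\tfrac12|q|^2\big)/\Sigma .\]
It has no Misner string. Its spinors fall off as $1/r$ and are not normalizable bound states.

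\section{Radiating Kerr-Newman solution and the energy condition}

At large $r$ we have $H=\re M/r+O(r^{-2})$. Averaging (\ref{con}) over the sphere gives the balance law
\[ \frac d{du}\,\frac1{4\pi}\oint\re M\,d\Omega=-\oint E\,d\Omega .\]
The classical Dirac stress tensor has no definite sign, so the energy conditions have to be checked.

\begin{proposition}\label{P}
In Theorem \ref{T4}(b), let $M$ be real on the real axis. Suppose that $\lambda(u)=-M_\tau(u)$ satisfies
\[ 0\le27a^2\lambda\le|q|^2,\qquad |M_\tau(u+iy)+\lambda(u)|\le\tfrac12\lambda(u)\quad\text{for }|y|\le|a| .\]
Then the total stress tensor obeys the dominant energy condition for $r\ge\sqrt2\,|a|$.
\end{proposition}

\begin{proof}
Put $K=|q|^2/2$, $I=\im M$ and $w=\frac12\overline{M_\tau}-iI/\bar R$. By Section 3, the total Ricci components are
\begin{gather*}
\Phi_{11}=\frac{K+yI}{\Sigma^2},\qquad
\Phi_{12}=\frac{ia\sin\theta}{\sqrt2\,\bar R\Sigma}\Big(w-\frac{2K}\Sigma\Big),\\
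\Phi_{22}=-\frac{\re M_\tau}\Sigma-\frac{yI}{\Sigma^2}+\frac{2Ka^2\sin^2\theta}{\Sigma^3}.
\end{gather*}
Using $\re w=\frac12\re M_\tau-yI/\Sigma$, we obtain
\begin{multline*}
\Sigma^3\big(\Phi_{11}\Phi_{22}-|\Phi_{12}|^2\big)
=(K+yI)\Big(-\re M_\tau-\frac{yI}\Sigma\Big)\\
+\frac{Ka^2\sin^2\theta}{\Sigma}\re M_\tau-\tfrac12a^2\sin^2\theta\,|w|^2 .
\end{multline*}
Since $I=\int_0^y\re M_\tau(u+iy')\,dy'$, the hypotheses give
\[ -\re M_\tau\ge\tfrac12\lambda,\qquad -\tfrac32\lambda a^2\le yI\le0,\qquad |w|\le\tfrac94\lambda .\]
In particular $\Phi_{11}>0$. For $r^2\ge2a^2$ we have $a^2\sin^2\theta/\Sigma\le\frac12$, so the expression above is at least
\[ \frac\lambda2\Big(\frac K2-\frac32\lambda a^2\Big)-\frac{81}{32}a^2\lambda^2
=\frac{\lambda}{32}\big(4|q|^2-105\,a^2\lambda\big)\ge0 .\]
A null rotation about $k$ removes $\Phi_{12}$, preserves $\Phi_{11}$, and replaces $\Phi_{22}$ with $\Phi_{22}-|\Phi_{12}|^2/\Phi_{11}\ge0$. The stress tensor is then the sum of a tensor of Coulomb type and null dust of non-negative density. Both obey the dominant energy condition.
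\end{proof}

{\bf A transition between two Kerr-Newman metrics.} Take
\[ M=M_0-M_1\tanh(\tau/u_0),\qquad M_1>0,\quad u_0\ge8|a|,\quad |q|^2u_0\ge27a^2M_1 .\]
For real $x,x'$ with $|x'|\le\frac18$ we have $|\cosh(x+ix')/\cosh x-1|<\frac17$, and $(6/7)^{-2}-1<\frac12$. So the hypotheses of Proposition \ref{P} hold. The metric tends to Kerr-Newman with masses $M_0\pm M_1$ as $u\to\mp\infty$. The ratio of the two masses can be made as large as we like.

{\bf A solution with no negative energy flux.} In (\ref{tab}) the separate fields carry energy of either sign. For $M=M_0-\lambda\tau$ with constant $\lambda>0$ this can be avoided. Choose $c\ge|a|$, and take the pairs
\begin{align*}
d=4:&\quad (U,V)=\sqrt{\tbinom3l\lambda/c}\;\,Y^l\,(\tau,\ c),\qquad l=0,1,2,3,\\
d=2:&\quad (U,V)=\big(2i\lambda a\,(Y+1),\ Y-1\big).
\end{align*}
They give $2\pi N_4=\lambda\im\tau$ and $2\pi N_2=-2\lambda a\cos\theta$. So (\ref{jet}) holds, and $J=e(4N_4+2N_2)=0$ on the space of rays. The energy fluxes of the fields with $d=4$ are positive multiples of $c\pm y\ge0$, and those of the fields with $d=2$ vanish.

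This example also gives a check on the signs. Here $E=\lambda/4\pi$ and $N=-\lambda y/2\pi$. The flux of angular momentum per unit solid angle, computed from $T(n,n)$ and $T(n,m)$, is $aE\sin^2\theta+\frac14\sin\theta\,\partial_\theta N$. Its integral is $\frac23a\lambda+\frac13a\lambda=a\lambda$. This is the rate at which the angular momentum $aM(u)$ decreases.

\section{Conclusion}

The aligned massless spinors of the Dirac-Kerr model can be made exactly consistent with gravity. Their back reaction turns the Kerr-Newman mass into a twistor function, and every twistor function occurs. One Dirac field gives only a ghost or a stationary pair of beams. Several fields in a monopole background give smooth rotating and radiating solutions, whose metric is the complex shift of the Vaidya metric.

The classification assumes aligned spinors, the Kerr congruence with constant $a$, and the Kerr-Newman potential. We do not claim that eight and ten are the least possible numbers of fields. The spinors are classical. In (\ref{tab}) some of their amplitudes grow linearly in $u$, and this growth cancels in the total stress tensor. The ring singularity remains, so the solutions are not a regular model of the electron.

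\end{document}
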